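\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sz}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\title{Uniform mass bounds for almost minimizers of size and $h$-mass under homological constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
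Let $h:\R\to\R_+$ be even, subadditive and non-decreasing on $\R_+$, with $h(0)=0$, and let $S$ be a polyhedral $(k-1)$-boundary in $\R^n$ with real or integer multiplicities. If $h$ is sublinear, as it is for size and for the $\alpha$-masses of branched transport, the $h$-mass of a filling of $S$ does not control its mass. We prove that for every $\eps>0$ there is nevertheless a filling whose $h$-mass is within a factor $1+\eps$ of the infimum and whose mass is within a factor $C(n,\eps)$ of the least mass. The constant depends neither on $S$ nor on $h$, and the dimension and codimension are arbitrary. The same filling is optimal up to the factor $C(n,\eps)$ for every cost that grows at least as fast as $h$. In particular, a single filling solves all these Plateau problems at once, up to a dimensional constant. The main tool is a truncation theorem for the multiplicities of cycles.
\end{abstract}

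\section{Introduction}

Let $1\le k\le n$, let $G$ be $\Z$ or $\R$, and let $\PP_k(G)$ be the group of polyhedral $k$-chains in $\R^n$ with multiplicities in $G$. A \emph{cost} is a function $h:\R\to\R_+$, not identically zero, such that
\begin{equation}\label{cost}
h(0)=0,\qquad h\text{ is even, subadditive, and non-decreasing on }\R_+ .
\end{equation}
If $P=\sum_j\theta_j\llbracket\sigma_j\rrbracket$ with non-overlapping $\sigma_j$, its $h$-mass is
\[
\MM_h(P):=\sum_j h(\theta_j)\,\HH^k(\sigma_j).
\]
For a rectifiable current the sum becomes an integral. The cost $|\theta|$ gives the mass $\MM$, the cost $\mathbf 1_{\theta\ne0}$ gives the size $\Sz$, and the costs $|\theta|^\alpha$, $0<\alpha<1$, are those of branched transport. A \emph{filling} of $S\in\pt\PP_k(G)$ is a chain with boundary $S$. The Plateau problem for the $h$-mass is
\begin{equation}\label{Pb}
\FF^G_h(S):=\inf\{\MM_h(P):P\in\PP_k(G),\ \pt P=S\}.
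\end{equation}
When $G=\R$ and $h$ is lower semicontinuous, the approximation theorem of Chambolle, Ferrari and Merlet~\cite[Corollary 1.3]{CFM} shows that this is also the infimum among rectifiable currents of finite mass.

The direct method applies to~\eqref{Pb} when the $h$-mass controls the mass, see~\cite{CRMS,CFM}. This excludes size and the $\alpha$-masses. For these energies the multiplicities may blow up along a minimizing sequence, and for general boundaries there may be no minimizer, see~\cite{DH} and~\cite[Remark 1.1]{CFM}. The missing mass bound is the classical obstacle to size minimization among currents~\cite{Morgan,DH,David}. It has been overcome in special situations, for instance for hypersurfaces whose smooth boundary lies on a convex surface~\cite{Morgan}.

How much mass must one spend to come close to the infimum~\eqref{Pb}? We show that a fixed multiple of the least mass is always enough.

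\begin{theorem}\label{main}
For every $\eps>0$ there is $C=C(n,\eps)$ with the following property. Let $S\in\pt\PP_k(G)$ and let $h$ be a cost. Then $S$ has a filling $P\in\PP_k(G)$ such that
\[
\MM_h(P)\le(1+\eps)\,\FF_h^G(S)\qquad\text{and}\qquad \MM(P)\le C\,\FF^\R_{|\cdot|}(S).
\]
Moreover $\MM_g(P)\le C\,\FF_g^\R(S)$ for every cost $g$ such that
\begin{equation}\label{faster}
\frac{g(a)}{h(a)}\le2\,\frac{g(b)}{h(b)}\qquad\text{for }0<a\le b .
\end{equation}
\end{theorem}

Condition~\eqref{faster} always holds for $g=|\cdot|$, and it holds for every cost $g$ when $\MM_h$ is the size. So there are almost size minimizing fillings that are good for all costs together. Fixing $\eps$, we obtain the following.

\begin{corollary}\label{universal}
There is $c=c(n)$ such that every $S\in\pt\PP_k(G)$ has a filling $U\in\PP_k(G)$ with
\[
\MM_g(U)\le c\,\FF_g^\R(S)\qquad\text{for every cost }g.
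\]
In particular $\FF_g^\R(S)\le\FF_g^\Z(S)\le c\,\FF_g^\R(S)$ for every cost $g$ and every $S\in\pt\PP_k(\Z)$.
\end{corollary}

Since the constant in Theorem~\ref{main} does not depend on $S$, the result passes to boundaries with no regularity.

\begin{corollary}\label{integral}
Let $R$ and $B$ be compactly supported integral $k$-currents in $\R^n$ with $\pt R=\pt B$, let $h$ be a cost and let $\eps>0$. There is an integral current $T$ with
\[
\pt T=\pt R,\qquad \MM_h(T)\le(1+\eps)\,\MM_h(R),\qquad \MM(T)\le C(n,\eps)\,\MM(B).
\]
\end{corollary}

\begin{remark}
The loss $\eps$ cannot be removed. Let $\gamma\subset\R^2$ be the unit circle minus an open arc of length $\eta$, let $p_0,\dots,p_N$ be equally spaced from one end of $\gamma$ to the other, and let
\[
S_N=N^2(\delta_{p_N}-\delta_{p_0})+\sum_{i=1}^N(\delta_{p_i}-\delta_{p_0}).
\]
The least mass of a filling is at most $\eta N^2+2N$ and the least size is at most $\HH^1(\gamma)$. The support of a filling has a component containing all the $p_i$. For fillings of size at most $\HH^1(\gamma)+o(1)$, these components converge to $\gamma$ by Golab's theorem, so the mass is at least $(2\pi-\eta-o(1))N^2$. As $\eta$ is arbitrary, $C(2,\eps)$ must tend to infinity as $\eps\to0$.

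We do not estimate $C(n,\eps)$, and we do not settle whether the least size is attained for every smooth boundary.
\end{remark}

\subsection{Motivation}

A standard remedy for the lack of coercivity is to replace $\MM_h$ by $\MM_h+\delta\MM$. For size, the resulting energies are the ones approximated by phase fields in~\cite{CFM2}. For a fixed boundary the penalized values converge to~\eqref{Pb} as $\delta\to0$, but the speed could depend on the fine geometry of $S$. Theorem~\ref{main} shows that it does not:
\[
\FF^G_h(S)\le\FF^G_{h+\delta|\cdot|}(S)\le(1+\eps)\,\FF^G_h(S)+\delta\,C(n,\eps)\,\FF^\R_{|\cdot|}(S).
\]

Corollary~\ref{universal} shows that the value of the non-convex problem~\eqref{Pb} is additive in the cost, up to a constant. Set
\begin{equation}\label{KF}
K(P,t):=\MM_{\min(|\cdot|,t)}(P),\qquad F(t):=\FF^\R_{\min(|\cdot|,t)}(S).
\end{equation}
If $h(\theta)=\int_0^\infty\min(|\theta|,t)\,d\mu(t)$ with $\mu\ge0$, then
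\[
\int_0^\infty F\,d\mu\ \le\ \FF^G_h(S)\ \le\ c(n)\int_0^\infty F\,d\mu .
\]
The $\alpha$-mass corresponds to $d\mu=\alpha(1-\alpha)t^{\alpha-2}dt$.

Results of this type are known for networks with a single source, which correspond to $k=1$. Khuller, Raghavachari and N.~Young~\cite{KRY} construct a tree of almost minimal length in which the distances to the root are stretched by a bounded factor. Goel and Post~\cite{GP} construct one tree that is optimal up to a constant for all concave costs. We are not aware of counterparts for $k\ge2$. The closest results in higher dimension concern the mass alone. R.~Young~\cite{Young} compared the least integral filling masses of a cycle and of a fixed multiple of it. Gennaioli, Marinucci, Rindler and Turnbull~\cite{GMRT} then proved that $\FF^\Z_{|\cdot|}\le c\,\FF^\R_{|\cdot|}$. We use their theorem.

\subsection{The method of proof}

The large multiplicities of a filling have to be lowered with almost no change of its support. In intermediate codimension the multiplicities can be tied together by arbitrarily complicated linear relations, so rounding them destroys the boundary condition. The following theorem, which is the heart of the note, says that these relations can be cut at a small price. We write $Z_{>t}$ for the part of $Z$ where $|\theta|>t$.

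\begin{theorem}\label{trunc}
For every $\eps>0$ there is $C=C(n,\eps)$ such that for every cycle $Z\in\PP_k(G)$ and every $t>0$ there is a cycle $Z'\in\PP_k(G)$ with
\begin{equation}\label{trunceq}
\MM(Z')\le C\,t\,\Sz(Z),\qquad \HH^k\big(\supp(Z'-Z)\setminus\supp Z_{>t}\big)\le\eps\,\Sz(Z).
\end{equation}
\end{theorem}

To prove it, we push $Z$ onto coarser and coarser random grids. Summed over all scales, the weight of the linear relations that involve three or more multiplicities is bounded by $c\,\Sz(Z)$. After discarding relations of small total weight, we can solve the others by a recursion of bounded depth, with a bounded number of unknowns at each step. Such a system has a bounded solution. The discarded relations are then repaired by adding a few cells.

Several ideas are borrowed. The use of a branching functional for cubical cycles in a multiscale argument comes from~\cite{GMRT}, which follows~\cite{Young}. Cutting along randomly shifted grids and layers is familiar from approximation algorithms~\cite{Baker,Arora}. Bounds for multistage linear systems, in the spirit of Lemma~\ref{extension}, appear in integer programming~\cite{AH}. The summation in Proposition~\ref{allcosts} is that of the strong fundamental lemma of interpolation theory~\cite{Cwikel,BK}, and a similar one is used in~\cite{GP}.

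\subsubsection*{Organization of the note}
Section~\ref{S2} collects notation and the results that we quote. Theorem~\ref{trunc} is proved in Section~\ref{S3} and Theorem~\ref{main} in Section~\ref{S4}. The last section contains the proof of Corollary~\ref{integral}.

\section{Preliminaries and notation}\label{S2}

We identify polyhedral chains with currents and refer to~\cite{Federer} for these. The chains $P_{\le t}$ and $P_{\ge t}$ are defined like $P_{>t}$, so that
\[
K(P,t)=\MM(P_{\le t})+t\,\Sz(P_{>t}).
\]

\subsubsection*{Costs}
A cost is positive away from $0$, and $\MM_h$ is subadditive. By~\eqref{cost},
\begin{equation}\label{h1}
h(\theta)\le h(u)\Big(1+\frac{|\theta|}u\Big)\qquad\text{for }u>0 .
\end{equation}
It follows that
\begin{equation}\label{h2}
\frac{h(b)}b\le2\,\frac{h(a)}a\quad\text{for }0<a\le b,\qquad\qquad \frac{h(t)}t\,K(P,t)\le2\,\MM_h(P).
\end{equation}

\begin{lemma}\label{compare}
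Let $P\in\PP_k(\R)$ and let $\sigma_i,u_i$ be finitely many positive numbers. If $\sum_i\sigma_i\min(u_i,t)\le\lambda K(P,t)$ for all $t>0$, then $\sum_i\sigma_ih(u_i)\le2\lambda\,\MM_h(P)$ for every cost $h$.
\end{lemma}

\begin{proof}
Set $\bar h(0)=0$ and $\bar h(\theta)=\inf_{u>0}h(u)(1+\theta/u)$ for $\theta>0$. This function is concave and non-decreasing, and $h\le\bar h\le2h$ by~\eqref{h1}. On any finite set it therefore agrees with a non-negative linear combination of functions $\min(\cdot,t)$.
\end{proof}

\subsubsection*{Cubical approximation}
We use the deformation theorem in the following form, see~\cite{White} and~\cite[4.2.9]{Federer}. Consider the cubical grid with vertices $y+\delta\Z^n$, where $y$ is uniformly distributed in $[0,\delta)^n$. Let $P\in\PP_j(G)$. For almost every $y$, let $\Pi P$ be the chain whose multiplicity on a $j$-cell of the grid is the intersection number of $P$ with the dual $(n-j)$-cell. Then $\pt\Pi P=\Pi\pt P$ and
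\begin{equation}\label{D1}
\E\,\MM_h(\Pi P)\le c\,\MM_h(P)\qquad\text{for every cost }h.
\end{equation}
If $P$ is a cycle, then $P-\Pi P=\pt V$ with $V\in\PP_{j+1}(G)$. The chains $\Pi P$ and $V$ are supported within distance $\sqrt n\,\delta$ of $\supp P$, and
\begin{equation}\label{D2}
\E\,[\MM(V)+\Sz(V)]\le c\,\delta\,[\MM(P)+\Sz(P)].
\end{equation}

\subsubsection*{Integer fillings}
The next result is not used in Section~\ref{S3}.

\begin{theorem}[{\cite[Corollary 1.6]{GMRT}}]\label{GMRT}
If $P\in\PP_k(\R)$ and $\pt P\in\PP_{k-1}(\Z)$, there is $P'\in\PP_k(\Z)$ with $\pt P'=\pt P$ and $\MM(P')\le c(n)\,\MM(P)$.
\end{theorem}

\subsubsection*{Convention}
The letter $c$ denotes constants depending only on $n$, and $C$ denotes constants depending only on $n$ and $\eps$. Their values may vary. We assume $\eps<1$, and it is always enough to prove a statement with $c\eps$ in place of $\eps$.

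\section{Truncation of cycles}\label{S3}

We first treat cycles of a cubical grid.

\begin{lemma}\label{cubical}
Theorem~\ref{trunc} holds when $Z$ is a combination of $k$-cells of a cubical grid.
\end{lemma}

By scaling, the grid is the unit grid $\Gamma_0$. We assume $k<n$, since otherwise $Z=0$. If $G=\Z$ we assume $t\ge1$, since otherwise $Z'=0$ works. We set $s:=\Sz(Z)$.

\subsection{Random coarsening}

We define random grids $\Gamma_j$ by induction. Let $i\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$. The hyperplanes of $\Gamma_j$ orthogonal to the $i$-th axis cut $\R^n$ into slabs. An independent fair coin selects one of the two ways of grouping these slabs in adjacent pairs, and $\Gamma_{j+1}$ is obtained by erasing the middle hyperplane of each pair. All side lengths in $\Gamma_j$ are within a factor $2$ of
\[
\ell_j:=2^{j/n}.
\]
Let $p_j:\R^n\to\R^n$ act only on the $i$-th coordinate, collapse the lower slab of each pair onto its lower hyperplane, and stretch the upper slab affinely over the pair.

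A cell of $\Gamma_j$ or $\Gamma_{j+1}$ is \emph{longitudinal} if it contains the $i$-th direction, and \emph{transverse} otherwise. A longitudinal cell of $\Gamma_j$ is collapsed or doubled by $p_j$, each with probability $1/2$. A transverse cell is translated. Among cells of a given dimension, a longitudinal cell of $\Gamma_{j+1}$ has one preimage and a transverse cell has two. The affine homotopy from the identity to $p_j$ gives a linear operator $D_j$ with
\begin{equation}\label{homotopy}
p_{j\#}Y-Y=\pt D_jY+D_j\pt Y ,
\end{equation}
and $D_j$ sends each cell of $\Gamma_j$ to $0$ or, up to sign, to a cell of $\Gamma_j$.

Set $Z_0=Z$ and $Z_{j+1}=p_{j\#}Z_j$. A \emph{face of level $j$} is a $k$-cell $f$ of $\Gamma_j$, with its standard orientation, whose multiplicity $\theta(f)$ in $Z_j$ is not zero. Distances between faces are measured between their centers. An \emph{edge} is a $(k-1)$-cell $e$ of $\Gamma_j$, and $\deg e$ is the number of faces of level $j$ that contain it. Since $Z_j$ is a cycle, $\deg e\ne1$. A \emph{collision} is a pair of faces of level $j$ that $p_j$ maps onto the same $k$-cell.

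The identities $\pt Z_j=0$ and $Z_{j+1}-p_{j\#}Z_j=0$, read cell by cell, give equations $\sum\pm\theta(f)=0$ between faces. We call the non-empty ones \emph{relations of level $j$}. A relation involves between $2$ and $2n$ faces, at least one of them of level $j$, and a face occurs in at most $2k+2$ relations. A relation is \emph{simple} if it involves exactly two faces. The other relations come from collisions or from edges of degree at least $3$.

We now follow a face $f$ of level $j$ to the next level. If $f$ is not collapsed, set $f^*=f$. If it is collapsed, let $e$ be its lower transverse edge. When $\deg e=2$, let $f^*$ be the other face containing $e$, which is not collapsed. If $f^*$ is defined and is not part of a collision, then $p_j(f^*)$ is a face of level $j+1$ with multiplicity $\pm\theta(f)$. We call it the \emph{successor} of $f$. A face with no successor is \emph{terminal}. The \emph{trajectory} of $f$ consists of $f$ and its iterated successors.

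Since $\sum_{j\le i}\ell_j\le c\,\ell_i$, we can fix $\kappa=\kappa(n)\ge\sqrt n$ with the following property.
\begin{equation}\label{kappa}
\begin{minipage}{.86\textwidth}
If $f$ has level $j$, the face of level $i$ in its trajectory lies within $\kappa\ell_i$ of $f$, and of every face that shares a relation of level $j$ with $f$.
\end{minipage}
\end{equation}
For integers $0\le j\le J$ and $L\ge1$, let $X^L_{j,J}$ be the set of faces of level $j$ that lie within $4\kappa\ell_J$ of a terminal face whose level is in $(J-L,J]$.

\begin{lemma}\label{packing}
Almost surely $Z_j=0$ for large $j$. Let $\rho_j$ be the number of non-simple relations of level $j$ and $\tau_j$ the number of terminal faces of level $j$. Then
\begin{gather}
\E\sum_j\ell_j^k(\rho_j+\tau_j)\le c\,s,\label{pack1}\\
\E\sum_{0\le j\le J}\frac{\ell_j}{\ell_J}\,\ell_j^k\,\#X^L_{j,J}\le c\,2^Ls ,\label{pack2}
\end{gather}
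where the last sum runs over both $j$ and $J$.
\end{lemma}

\begin{proof}
{\it Step 1. Collisions.} Let $s_j=\E\,\Sz(Z_j)$ and let $n_j$ be the number of collisions of level $j$. The map $p_j$ preserves the measure of each $k$-cell in expectation, and each collision saves at least one cell. Hence
\begin{equation}\label{collisions}
\ell_j^k\,\E n_j\le c\,(s_j-s_{j+1}),\qquad\text{so that}\qquad\sum_j\ell_j^k\,\E n_j\le c\,s .
\end{equation}
In particular $s_j\le s$. A non-zero chain of $\Gamma_j$ has size at least $2^{-k}\ell_j^k$, so the probability that $Z_j\neq0$ tends to $0$. This proves the first assertion.\smallskip

\noindent{\it Step 2. Branching.} Set
\[
b_j:=\sum_{e}(\deg e-2)_+\,\HH^{k-1}(e),
\]
where $e$ runs over the edges of $\Gamma_j$. For an edge $\bar e$ of $\Gamma_{j+1}$, let $d(\bar e)$ be the number of faces of level $j$ whose image is a $k$-cell containing $\bar e$.

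If $\bar e$ is longitudinal, it has one preimage $e$, and $d(\bar e)=\deg e$. If $\bar e$ is transverse, it has two preimages $e$ and $e'$, which are opposite edges of a collapsed $k$-cell. When this cell is not a face, $d(\bar e)=\deg e+\deg e'$. When it is a face, $d(\bar e)=\deg e+\deg e'-2$ and both degrees are at least $2$. In both cases
\[
(d(\bar e)-2)_+\ge(\deg e-2)_++(\deg e'-2)_+ .
\]
The difference $d(\bar e)-\deg\bar e$ is at most twice the number of collisions whose image contains $\bar e$. The measure of each edge is also preserved in expectation, so
\[
\E b_j\le\E b_{j+1}+c\,\ell_j^{k-1}\,\E n_j .
\]
Since $\E b_j\le c\,s/\ell_j\to0$, we get $\E b_j\le c\sum_{i\ge j}\ell_i^{k-1}\E n_i$. By~\eqref{collisions}, $\sum_j\ell_j\,\E b_j\le c\,s$. As $\rho_j+\tau_j\le c\,(n_j+\ell_j^{1-k}b_j)$, this proves~\eqref{pack1}.\smallskip

\noindent{\it Step 3. Faces near terminal faces.} Fix $j\le J$ and a partition of $\R^n$ into cubes $Q$ of side $\ell_J$. Let $Z_j^Q$ be the part of $Z_j$ made of the faces with center in $Q$. Its image under $p_{J-1}\circ\dots\circ p_j$ is a chain of $\Gamma_J$ lying within $c\,\ell_J$ of $Q$, so its size is at most $c_1\ell_J^k$ with $c_1=c_1(n)$. Given the first $j$ coins, the expected size of this image is also at most $\Sz(Z_j^Q)$.

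Call $Q$ dense if $\Sz(Z^Q_j)>2c_1\ell_J^k$. A dense cube thus loses at least half of its size, and
\[
\E\sum_{Q\text{ dense}}\Sz(Z_j^Q)\le2(s_j-s_J).
\]
At most $c$ cubes come within $4\kappa\ell_J$ of a given terminal face. Treating the dense cubes and the others separately, we find
\[
\ell_j^k\,\E\,\#X^L_{j,J}\le c\,(s_j-s_J)+c\,\ell_J^k\sum_{J-L<i\le J}\E\tau_i .
\]
Multiply by $\ell_j/\ell_J=2^{-(J-j)/n}$ and sum. The first terms contribute at most $c\,s$, because $\sum_j(s_j-s_{j+d})\le d\,s$. The second terms contribute at most $c\,2^Ls$, by~\eqref{pack1} and $\ell_J^k\le2^{J-i}\ell_i^k$.
\end{proof}

\subsection{An extension lemma}

Let $\Theta\subset G$ be finite and let $q\ge1$ be an integer. A map $\chi:\Theta\to G$ is \emph{$q$-admissible} if $\theta-\chi(\theta)\in q!\,G$ for all $\theta\in\Theta$ and if, for all integers $(z_\theta)_{\theta\in\Theta}$ with $|z_\theta|\le q$,
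\[
\Big|\sum z_\theta\,\theta\Big|\le q\,t\quad\Longrightarrow\quad\sum z_\theta\,\chi(\theta)=\sum z_\theta\,\theta .
\]
The first condition is void if $G=\R$. Admissibility is preserved by restricting $\chi$ and by decreasing $q$, and the empty map is admissible for every $q$.

\begin{lemma}\label{extension}
Given integers $m,q\ge1$, there are $q'\ge q$ and $\beta\ge1$, depending only on $m$ and $q$, with the following property. Let $\Theta'\subset\Theta\subset G$ with $\#\Theta\le m$, and let $\lambda\ge1$. Every $q'$-admissible map $\chi'$ on $\Theta'$ with $|\chi'|\le\lambda t$ extends to a $q$-admissible map $\chi$ on $\Theta$ with $|\chi|\le\beta\lambda t$.
\end{lemma}

\begin{proof}
List the elements of $\Theta$ as a vector $x\in\R^a$ whose first $a'$ coordinates are the elements of $\Theta'$. Let $\pi:\R^a\to\R^{a'}$ be the projection on these coordinates. Let $M$ be the matrix whose rows are all the $z\in\Z^a$ with $|z|_\infty\le q$ and $|z\cdot x|\le qt$. Given $m$ and $q$, there are finitely many possible triples $(a,a',M)$. The constants implied by $O(\cdot)$ below, and the required size of $q'$, depend only on this triple.

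We look for $\chi$ in the form $x-u$, with
\[
u\in\ker M\cap(q!\,G)^a,\qquad \pi u=u':=\pi x-\chi' .
\]
Any such $u$ gives a $q$-admissible extension.

The rational subspace $\pi(\ker M)$ is the orthogonal complement of finitely many integer vectors $z'$. Each $(z',0)$ is orthogonal to $\ker M$, so it is a linear combination of the rows of $M$, and $|z'\cdot\pi x|=O(t)$. For $q'$ large, the admissibility of $\chi'$ gives $z'\cdot u'=0$. Hence $u'\in\pi(\ker M)$. Choose a rational matrix that restricts to a right inverse of $\pi:\ker M\to\pi(\ker M)$, and let $u_0$ be the image of $u'$. Since $u'\in(q'!\,G)^{a'}$, we have $u_0\in(q!\,G)^a$ for $q'$ large.

The vector $w=x-u_0$ satisfies $|Mw|_\infty\le qt$ and $|\pi w|_\infty\le\lambda t$. It is therefore within $O(\lambda t)$ of the rational subspace $W=\ker M\cap\ker\pi$. Every point of $W$ is within $O(t)$ of $W\cap(q!\,G)^a$: this set is $W$ if $G=\R$, and if $G=\Z$ it is a lattice of $W$ and $t\ge1$. So there is $v\in W\cap(q!\,G)^a$ with $|w-v|=O(\lambda t)$, and $u=u_0+v$ works.
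\end{proof}

\subsection{Proof of Lemma~\ref{cubical}}

Let $L\ge2n$ be a multiple of $n$ and let $N\ge1$ be an integer. Both will be fixed in Step~4. In Steps 1 to 3 the grids $\Gamma_j$ are given, and probabilities refer to new, independent random choices.\medskip

\noindent{\it Step 1. A random tree of boxes.} Choose a residue class modulo $L$ uniformly at random, and call its non-negative elements \emph{tops}. Let $J(j)$ be the least top that is at least $j$. Take a top $J^*$ such that $Z_j=0$ for $j>J^*-L$. Partition $\R^n$ into cubes of side $\ell_{J^*}$ with a uniformly random translation. Since $2^{L/n}$ is an integer, subdivision gives a partition $\mathcal Q_J$ into cubes of side $\ell_J$ for every top $J\le J^*$. Given the tops, each $\mathcal Q_J$ is uniformly translated. Hence, for two points at distance at most $\kappa\ell_j$ and a top $J$,
\begin{equation}\label{sep1}
\operatorname{Prob}(\mathcal Q_J\text{ separates them}\mid\text{the tops})\le c\,\ell_j/\ell_J .
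\end{equation}
Averaging over the tops, we get for every level $i\ge j$ with $Z_i\neq0$,
\begin{equation}\label{sep2}
\operatorname{Prob}(\mathcal Q_{J(i)}\text{ separates them})\le\frac cL\,\frac{\ell_j}{\ell_i}.
\end{equation}

A cube $Q\in\mathcal Q_J$ is called a \emph{box with top $J$}. If $J<J^*$, its parent $\widehat Q$ is the cube of $\mathcal Q_{J+L}$ that contains it. For a face $f$ of level $j$, let $Q(f)$ be the box with top $J(j)$ containing the center of $f$. For a box $Q$ with top $J$, set
\[
\Theta_Q:=\{\pm\theta(f):\ f\text{ has level in }(J-L,J]\text{ and lies within }\kappa\ell_J\text{ of }Q\}.
\]
Then $\#\Theta_Q\le m$ for some $m=m(n,L)$, and $\Theta_Q$ is empty if $J=J^*$. We call $Q$ \emph{active} if $J<J^*$ and $\Theta_Q\not\subset\Theta_{\widehat Q}$. We claim that
\begin{equation}\label{active}
\begin{minipage}{.86\textwidth}
if $Q$ is active with top $J$, a terminal face with level in $(J-L,J]$ lies within $2\kappa\ell_J$ of $Q$.
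\end{minipage}
\end{equation}
Indeed, take a face $f$ as in the definition of $\Theta_Q$ with $\theta(f)\notin\Theta_{\widehat Q}$. If its trajectory reached level $J+1$, it would contain a face of that level within $\kappa\ell_J+\kappa\ell_{J+1}\le\kappa\ell_{J+L}$ of $Q$, and $\theta(f)$ would belong to $\Theta_{\widehat Q}$. So the trajectory ends earlier, and~\eqref{active} follows from~\eqref{kappa}.

Finally, choose $r$ uniformly in $\{0,\dots,N-1\}$. Let $\nu(Q)\in\{0,\dots,N-1\}$ be congruent modulo $N$ to $r$ plus the number of active boxes among $Q$ and its ancestors. An active box with $\nu(Q)=0$ is called a \emph{restart}. Given the partitions, each active box is a restart with probability $1/N$.\medskip

\noindent{\it Step 2. The new multiplicities.} Set $q_{N-1}=2n$, and let $q_{\nu-1}$ be the number $q'$ given by Lemma~\ref{extension} for $m$ and $q_\nu$. Let $\beta$ be the largest of the constants given by that lemma for $q_0,\dots,q_{N-1}$. Going down the tree, we define $q_{\nu(Q)}$-admissible maps $\chi_Q:\Theta_Q\to G$ with $|\chi_Q|\le\beta^{\nu(Q)+1}t$. At the top $J^*$ they are empty. Below it we proceed as follows.
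\begin{itemize}
\item If $Q$ is not active, $\chi_Q$ is the restriction of $\chi_{\widehat Q}$.
\item If $Q$ is active and $\nu(Q)\ge1$, we restrict $\chi_{\widehat Q}$ to $\Theta_Q\cap\Theta_{\widehat Q}$ and extend it by Lemma~\ref{extension}.
\item If $Q$ is a restart, we extend the empty map by Lemma~\ref{extension}.
\end{itemize}
Unless $Q$ is a restart, $\chi_Q$ and $\chi_{\widehat Q}$ agree where both are defined. All these maps are $2n$-admissible. So they are odd, they fix the values $|\theta|\le t$, and they preserve every equation $\sum\pm\theta=0$ with at most $2n$ terms in their domain.

Let $Y_j$ be the chain with multiplicity $\chi_{Q(f)}(\theta(f))$ on each face $f$ of level $j$. A relation is \emph{broken} if these new multiplicities do not satisfy it.\medskip

\noindent{\it Step 3. The probability that a relation is broken.} A relation whose faces all have the same box is not broken. For a relation of level $j$, this is the case unless $j$ is a top or $\mathcal Q_{J(j)}$ separates two of its faces. By~\eqref{sep2},
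\begin{equation}\label{prob1}
\text{every relation is broken with probability at most }c/L .
\end{equation}

Simple relations are too numerous for this bound to be useful. Consider a simple relation of level $j$, between a face $f$ of level $j$ and a face $f'$ of level $j$ or $j+1$. Set $\theta=\theta(f)$. By oddness, the relation is broken only if $\chi_{Q(f)}(\theta)\ne\chi_{Q(f')}(\theta)$. Let $i$ be the level of the terminal face that ends the trajectory of $f$. By~\eqref{kappa}, $f\in X^1_{j,i}$. By~\eqref{sep2}, the event
\[
\mathcal E:=\{i=j\text{ and }j\text{ is a top}\}\cup\{\mathcal Q_{J(i)}\text{ separates }f\text{ and }f'\}
\]
has probability at most $c\,\ell_j/(L\ell_i)$.

Assume that $\mathcal E$ does not occur. Then $f$ and $f'$ have levels at most $J(i)$, and the smallest box $Q^*$ containing both $Q(f)$ and $Q(f')$ has top at most $J(i)$. Let $Q$ be a box on the path from $Q(f)$ or from $Q(f')$ up to $Q^*$, and let $J$ be its top. The trajectory of $f$ contains a face of level $\min(i,J)\in(J-L,J]$. By~\eqref{kappa} this face lies within $\kappa\ell_J$ of $Q$, so $\theta\in\Theta_Q$. Therefore $\chi_Q(\theta)$ is constant along both paths, unless some box $Q\ne Q^*$ on them is a restart.

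Suppose that $Q$ is such a restart, with top $J\ge j$. Then $Q$ contains the center of $f$ or of $f'$, so $f\in X^L_{j,J}$ by~\eqref{active}. Moreover, since $Q\ne Q^*$, either $J=j$ or $\mathcal Q_J$ separates $f$ and $f'$. For a given $J$ there are at most two candidates for $Q$. By~\eqref{sep1} and the independence of $r$, such a restart with top $J$ occurs with probability at most $c\,\ell_j/(N\ell_J)$. Altogether, the relation is broken with probability at most
\begin{equation}\label{prob2}
c\sum_{J\ge j}\frac{\ell_j}{\ell_J}\Big(\frac1L\,\mathbf 1_{f\in X^1_{j,J}}+\frac1N\,\mathbf 1_{f\in X^L_{j,J}}\Big).
\end{equation}

\noindent{\it Step 4. Repairing the broken relations.} Let $w_j$ be the number of broken relations of level $j$. We use~\eqref{prob1} for the non-simple relations and~\eqref{prob2} for the simple ones, and we average over the grids $\Gamma_j$ as well. Lemma~\ref{packing} gives
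\[
\E\sum_j\ell_j^kw_j\le c\Big(\frac1L+\frac{2^L}N\Big)s .
\]
Fix $L\ge1/\eps$ and then $N\ge2^L/\eps$. Now $\beta^N$ depends only on $n$ and $\eps$. Choose an outcome for which $\sum_j\ell_j^kw_j\le c\,\eps s$ and $Z_j=0$ for large $j$, and set
\[
E:=\sum_{j\ge0}\big(Y_{j+1}-p_{j\#}Y_j+D_j\pt Y_j\big),\qquad Z':=Y_0+E .
\]
By~\eqref{homotopy}, the $j$-th term of $E$ has boundary $\pt Y_{j+1}-\pt Y_j$. So $\pt E=-\pt Y_0$, and $Z'$ is a cycle.

The chains $Y_{j+1}-p_{j\#}Y_j$ and $\pt Y_j$ are non-zero only on the cells that correspond to broken relations. Each broken relation of level $j$ thus contributes to $E$ at most one cell, of measure at most $c\,\ell_j^k$ and with multiplicity at most $2n\beta^Nt$ in absolute value. Hence $\Sz(E)\le c\,\eps s$ and $\MM(E)\le Cts$. Finally $\MM(Y_0)\le\beta^Nts$, and $Y_0-Z$ is supported in $\supp Z_{>t}$. This gives~\eqref{trunceq}.\qed

\subsection{Proof of Theorem~\ref{trunc}}

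Write $Z=\sum_a\theta_a\llbracket\sigma_a\rrbracket$, where $\theta_a\ne0$ and the $\sigma_a$ are $k$-simplices of a simplicial complex. Let $\Sigma$ be the union of their boundaries. In this proof, $O(\cdot)$ refers to $\delta\to0$, with constants that depend on $Z$. By~\eqref{D1} we can choose a grid of side $\delta$ with $\Sz(\Pi Z)\le c\,\Sz(Z)$. We have $Z-\Pi Z=\pt V$, and the three chains are supported in the closed $\sqrt n\,\delta$-neighborhood $\Omega$ of $\supp Z$.

For a vertex $v$ of the grid within $2\sqrt n\,\delta$ of $\supp Z$, let $\varphi(v)$ be a nearest point of $\supp Z$. For the other vertices let $\varphi(v)=v$. Extend $\varphi$ affinely on the simplices of the standard triangulation of the grid. Then $|\varphi(x)-x|\le2\sqrt n\,\delta$, and $\varphi$ is $c$-Lipschitz.

Call a cube of the grid exceptional if it lies in the $\lambda\delta$-neighborhood of $\Sigma$, where $\lambda$ is a large constant depending on $Z$. There are $O(\delta^{1-k})$ exceptional cubes. Any other cube that meets $\Omega$ is near a single simplex $\sigma_a$ and far from its boundary. On such a cube, $\varphi$ is the orthogonal projection onto the plane of $\sigma_a$ and takes its values in $\sigma_a$, and the multiplicities of $\Pi Z$ belong to $\{0,\pm\theta_a\}$.

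Consequently, outside an $O(\delta)$-neighborhood of $\Sigma$ we have $\varphi_\#Z=Z$ and $\varphi_\#V=0$, hence $\varphi_\#\Pi Z=Z$. Inside this neighborhood both $Z$ and $\varphi_\#\Pi Z$ have size $O(\delta)$. So
\[
\Sz(\varphi_\#\Pi Z-Z)=O(\delta),\qquad \HH^k\big(\varphi(\supp(\Pi Z)_{>t})\setminus\supp Z_{>t}\big)=O(\delta).
\]
Let $Z''$ be the cycle given by Lemma~\ref{cubical} for $\Pi Z$, and set $Z'=\varphi_\#Z''\in\PP_k(G)$. Then $\MM(Z')\le Ct\,\Sz(Z)$. From $Z'-Z=\varphi_\#(Z''-\Pi Z)+(\varphi_\#\Pi Z-Z)$ we get
\[
\HH^k\big(\supp(Z'-Z)\setminus\supp Z_{>t}\big)\le c\,\eps\,\Sz(Z)+O(\delta).
\]
It remains to take $\delta$ small.\qed

\section{Proof of Theorem~\ref{main}}\label{S4}

\subsection{Combining size and mass}

We first merge a filling of small size with a filling of small mass.

\begin{proposition}\label{sizemass}
Let $A,B\in\PP_k(G)$ with $\pt A=\pt B$. There is $T\in\PP_k(G)$ with
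\[
\pt T=\pt A,\qquad \Sz(T)\le(1+\eps)\,\Sz(A),\qquad \MM(T)\le C\,\MM(B).
\]
\end{proposition}

\begin{proof}
Set $s=\Sz(A)$ and $m=\MM(B)$. If one of them vanishes, take $T=0$.\smallskip

\noindent{\it Step 1. There is a filling $B'$ with $\Sz(B')\le c\,s$ and $\MM(B')\le c\,m$.} If $G=\Z$ and $m\le s$, take $B'=B$. Otherwise choose $t\in G$ with $m/s\le t\le2m/s$. Let $Z=A-B$, and let $I\in\PP_k(\Z)$ be obtained by rounding the multiplicities of $Z/t$ towards zero. Both $\Sz(I)$ and $\MM(Z/t-I)$ are at most $s+m/t\le2s$. Theorem~\ref{GMRT}, applied to $Z/t-I$, gives $I'\in\PP_k(\Z)$ with $\pt I'=-\pt I$ and $\Sz(I')\le\MM(I')\le c\,s$. Set
\[
B':=A-t(I+I')=B+t\,(Z/t-I)-tI'.
\]
The first expression bounds the size and the second bounds the mass.\smallskip

\noindent{\it Step 2.} Apply Theorem~\ref{trunc} to the cycle $Z=A-B'$ with $t=m/(\eps s)$, and set $T=B'+Z'$. Since $\Sz(Z)\le c\,s$, we have $\MM(T)\le Cm$. Outside $\supp A$ we have $Z=-B'$, so $\HH^k(\supp Z_{>t}\setminus\supp A)\le\MM(B')/t\le c\,\eps s$. As $T=A+(Z'-Z)$, we conclude that $\Sz(T)\le(1+c\,\eps)s$.
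\end{proof}

The same statement holds for any cost in place of the size, provided that the level at which we cut is well chosen.

\begin{proposition}\label{hmass}
Let $h$ be a cost and let $R,B\in\PP_k(G)$ with $\pt R=\pt B$. There is $P\in\PP_k(G)$ with
\[
\pt P=\pt R,\qquad \MM_h(P)\le(1+\eps)\,\MM_h(R),\qquad \MM(P)\le C\,\MM(B).
\]
\end{proposition}

\begin{proof}
We may assume $m:=\MM(B)>0$. Let $C_1\ge1$ be the constant of Proposition~\ref{sizemass}, and fix an integer $\Lambda\ge2C_1/\eps$. If $\MM(R)\le\Lambda^\Lambda m$, take $P=R$. Otherwise, since $K(t):=K(R,t)$ increases continuously from $0$ to $\MM(R)$, there are $a_0<\dots<a_\Lambda$ with $K(a_i)=\Lambda^im$.

For $0\le i<\Lambda$, let $\sigma_i$ be the size of the part of $R$ where $a_i<|\theta|\le a_{i+1}$, and let $u_i=K(a_i)/\sigma_i$. We read $\sigma_ih(u_i)$ as $0$ if $\sigma_i=0$. For every $t>0$,
\[
\sum_i\min\big(K(a_i),t\sigma_i\big)\le\sum_{a_i<t}K(a_i)+t\,\Sz(R_{>t})\le3K(t).
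\]
By Lemma~\ref{compare} there is an index $i$ with
\begin{equation}\label{goodi}
\sigma_ih(u_i)\le\frac6\Lambda\,\MM_h(R).
\end{equation}
Set $a=a_i$ and $b=a_{i+1}$. The chains $R_{>a}$ and $B-R_{\le a}$ have the same boundary, and the second has mass at most $2K(a)$. Proposition~\ref{sizemass} gives a filling $T$ of $\pt R_{>a}$ with
\[
\Sz(T)\le2\sigma_i+(1+\eps)\,\Sz(R_{>b}),\qquad \MM(T)\le2C_1K(a).
\]
Split $\supp T$ into two Borel sets, of measure at most $2\sigma_i$ and at most $(1+\eps)\Sz(R_{>b})$. Apply~\eqref{h1} with $u=u_i$ on the first and with $u=b$ on the second. This gives
\[
\MM_h(T)\le(2+2C_1)\,\sigma_ih(u_i)+(1+\eps)\,h(b)\,\Sz(R_{>b})+\frac{2C_1}\Lambda\,\frac{h(b)}b\,K(b).
\]
By~\eqref{goodi} and~\eqref{h2}, the first and last terms are at most $c\,\eps\,\MM_h(R)$. The middle term is at most $(1+\eps)\MM_h(R_{>a})$. So $P=R_{\le a}+T$ satisfies $\MM_h(P)\le(1+c\,\eps)\MM_h(R)$ and $\MM(P)\le(1+2C_1)\Lambda^\Lambda m$.
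\end{proof}

\subsection{One filling for all costs}

From now on $S\in\pt\PP_k(G)$ is fixed and not zero. The function $F$ of~\eqref{KF} is concave and non-decreasing on $(0,\infty)$, and $F(t)/t$ is non-increasing. Both $F(t)$ and $F(t)/t$ are bounded. We first relate their suprema to the mass and the size.

\begin{lemma}\label{ends}
We have $\FF^\R_{|\cdot|}(S)\le c\sup_tF(t)$ and $\FF^\R_{\mathbf 1_{\theta\ne0}}(S)\le c\sup_tF(t)/t$. In particular $F$ is positive.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Given $t$, take a real filling $P$ with $K(P,t)\le F(t)+\delta\min(t,1)$. By~\eqref{D1} and~\eqref{D2}, there is a translation $y$ for which $K(\Pi P,t)\le cK(P,t)$ and $S-\Pi S=\pt V$ with $\MM(V)+\Sz(V)\le c\,\delta\,(\MM(S)+\Sz(S))$.

After a translation by $-y$, the chain $\Pi S$ is one of finitely many chains of the grid $\delta\Z^n$, since its multiplicities are signed sums of those of $S$ and its support stays bounded. Fix a large cube, made of cells of this grid, that contains all of them. The nearest point projection onto it maps cells to cells and does not increase $K(\cdot,t)$. The cubical fillings of $\Pi S$ inside the large cube form an affine space of finite dimension. On its intersection with each closed orthant, $K(\cdot,t)$ is concave and non-negative, so it is minimal at a vertex.

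Hence $\Pi S$ has a filling $P'$ with $K(P',t)\le cK(P,t)$ that belongs, up to translation, to a finite set independent of $t$. For $t$ large $K(P',t)=\MM(P')$, and for $t$ small $K(P',t)=t\,\Sz(P')$. Since $P'+V$ is a filling of $S$, both inequalities follow by letting $\delta\to0$. As $\FF^\R_{|\cdot|}(S)>0$, the function $F$ is not identically zero, so it is positive by concavity.
\end{proof}

\begin{proposition}\label{allcosts}
There is a filling $U\in\PP_k(G)$ of $S$ with $\MM_g(U)\le c\,\FF_g^\R(S)$ for every cost $g$.
\end{proposition}

\begin{proof}
{\it Step 1. Real multiplicities.} Choose $t_1$ with $F(t_1)/t_1\ge\frac12\sup_tF(t)/t$. Given $t_i$, let $t_{i+1}$ be the least $t$ such that
\begin{equation}\label{next}
F(t)\ge2F(t_i)\qquad\text{and}\qquad\frac{F(t)}t\le\frac12\,\frac{F(t_i)}{t_i}.
\end{equation}
Since $F$ is bounded, the process stops at some $t_r$, and $\sup F\le2F(t_r)$. Set $t_0=t_1$, $t_{r+1}=t_r$ and $F_i=F(t_i)$. For $0\le i\le r+1$ there are real fillings $A_i+B_i$ of $S$ with
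\[
\Sz(A_i)\le c\,F_i/t_i,\qquad \MM(B_i)\le c\,F_i,\qquad B_0=0,\qquad A_{r+1}=0 .
\]
For $1\le i\le r$, split an almost minimizer of $K(\cdot,t_i)$ at the level $t_i$. For the two extreme indices, use Lemma~\ref{ends}.

For $0\le i\le r$, the chains $A_i-A_{i+1}$ and $B_{i+1}-B_i$ have the same boundary. By Proposition~\ref{sizemass} with $\eps=1/2$, this boundary has a filling $T_i$ with $\Sz(T_i)\le c\,F_i/t_i$ and $\MM(T_i)\le c\,F_{i+1}$. Then $U=\sum_iT_i$ is a filling of $S$, and
\[
K(U,t)\le c\sum_{i=0}^r\min\Big(t\,\frac{F_i}{t_i},\,F_{i+1}\Big).
\]
By~\eqref{next}, the terms with $t_{i+1}\le t$ add up to at most $3F(t)$, and so do the terms with $t_i\ge t$. At most one index satisfies $t_i<t<t_{i+1}$. By minimality, one of the inequalities in~\eqref{next} is an equality at $t_{i+1}$, so this term is at most $2F(t)$. Thus $K(U,t)\le cF(t)\le cK(P,t)$ for every $t$ and every real filling $P$ of $S$. Lemma~\ref{compare} gives $\MM_g(U)\le c\,\MM_g(P)$.\smallskip

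\noindent{\it Step 2. Integer multiplicities.} Let $G=\Z$, and let $I$ be obtained by rounding the multiplicities of $U$ towards zero. The chain $U-I$ has an integer boundary and mass at most $K(U,1)$. By Theorem~\ref{GMRT} there is $I'\in\PP_k(\Z)$ with $\pt(I+I')=S$ and $\MM(I')\le cK(U,1)$. Since $g(\theta)\le g(1)|\theta|$ on $\Z$, inequality~\eqref{h2} gives
\[
\MM_g(I+I')\le\MM_g(U)+c\,g(1)K(U,1)\le c\,\MM_g(U).\qedhere
\]
\end{proof}

\subsection{Conclusion}

Let $U$ be given by Proposition~\ref{allcosts}, and set $\Phi=\FF^G_h(S)$. Then $0<\MM_h(U)\le c\,\Phi$, so $\Phi>0$. Take a filling $R\in\PP_k(G)$ with $\MM_h(R)\le(1+\eps)\Phi$. Since $\MM_h(U)\ge\Phi$, there is a largest $a>0$ with $\MM_h(U_{\ge a})\ge\eps\Phi$, and then $\MM_h(U_{>a})<\eps\Phi$.

The chains $R-U_{>a}$ and $U_{\le a}$ have the same boundary. By Proposition~\ref{hmass}, this boundary has a filling $T\in\PP_k(G)$ with
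\[
\MM_h(T)\le(1+\eps)(1+2\eps)\,\Phi,\qquad \MM(T)\le C\,\MM(U_{\le a}).
\]
Set $P=T+U_{>a}$. Then $\pt P=S$ and $\MM_h(P)\le(1+6\eps)\Phi$.

Let $g$ be a cost satisfying~\eqref{faster}. We use~\eqref{faster} where $|\theta|\le a$ and~\eqref{h2} where $|\theta|>a$ to get
\[
\MM_g(T)\le2\,\frac{g(a)}{h(a)}\,\MM_h(T)+2\,\frac{g(a)}a\,\MM(T)
\le\frac{12}\eps\,\frac{g(a)}{h(a)}\,\MM_h(U_{\ge a})+C\,\frac{g(a)}a\,\MM(U_{\le a}).
\]
The same two inequalities give
\[
\frac{g(a)}{h(a)}\,\MM_h(U_{\ge a})\le2\,\MM_g(U),\qquad\frac{g(a)}a\,\MM(U_{\le a})\le2\,\MM_g(U).
\]
Hence $\MM_g(P)\le C\,\MM_g(U)\le C\,\FF_g^\R(S)$. By~\eqref{h2}, the cost $g=|\cdot|$ satisfies~\eqref{faster}, which gives the mass bound. Theorem~\ref{main} is proved.\qed

\section{The case of integral currents}

We prove Corollary~\ref{integral}. If $\pt R=0$, take $T=0$. Otherwise $\MM_h(R)$ and $\MM(B)$ are positive. Let $0<\eta<1$. By~\cite[4.2.20]{Federer}, there are $R'\in\PP_k(\Z)$ and a $C^1$ diffeomorphism $\psi$ of $\R^n$ with
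\[
\operatorname{Lip}\psi\le1+\eta,\qquad|\psi(x)-x|\le\eta,\qquad\MM(R'-\psi_\#R)\le\eta .
\]
Since $h(\theta)\le h(1)|\theta|$ on $\Z$, we have $\MM_h(R')\le(1+\eta)^k\MM_h(R)+h(1)\eta$. The homotopy formula gives an integral current $E$ with
\[
\pt E=\pt R-\pt R',\qquad \MM(E)\le c\,\eta\,(1+\MM(\pt R)).
\]
The polyhedral chain $S=\pt R'$ bounds the rectifiable current $B-E$. By~\cite[Corollary 1.3]{CFM}, $\FF^\R_{|\cdot|}(S)\le\MM(B)+\MM(E)$. Let $P\in\PP_k(\Z)$ be the filling of $S$ given by Theorem~\ref{main}, and set $T=P+E$. Then $\pt T=\pt R$ and
\[
\MM_h(T)\le(1+\eps)\,\MM_h(R')+h(1)\,\MM(E),\qquad\MM(T)\le C\,\big(\MM(B)+\MM(E)\big).
\]
Taking $\eta$ small gives the result with $2\eps$ in place of $\eps$.\qed

\begin{thebibliography}{99}
\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45 (1998).
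\bibitem{AH} M.~Aschenbrenner and R.~Hemmecke. Finiteness theorems in stochastic integer programming. \emph{Found. Comput. Math.} 7 (2007).
\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41 (1994).
\bibitem{BK} Yu.~A. Brudnyi and N.~Ya. Krugljak. \emph{Interpolation Functors and Interpolation Spaces I}. North-Holland, 1991.
\bibitem{CFM} A.~Chambolle, L.~Ferrari and B.~Merlet. Strong approximation in $h$-mass of rectifiable currents under homological constraint. arXiv:1806.05046.
\bibitem{CFM2} A.~Chambolle, L.~Ferrari and B.~Merlet. Variational approximation of size-mass energies for $k$-dimensional currents. \emph{ESAIM Control Optim. Calc. Var.} 25 (2019), 43.
\bibitem{CRMS} M.~Colombo, A.~De~Rosa, A.~Marchese and S.~Stuvard. On the lower semicontinuous envelope of functionals defined on polyhedral chains. \emph{Nonlinear Anal.} 163 (2017).
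\bibitem{Cwikel} M.~Cwikel. $K$-divisibility of the $K$-functional and Calder\'on couples. \emph{Ark. Mat.} 22 (1984).
\bibitem{David} G.~David. Should we solve Plateau's problem again? arXiv:1207.4638.
\bibitem{DH} T.~De~Pauw and R.~Hardt. Size minimization and approximating problems. \emph{Calc. Var. Partial Differential Equations} 17 (2003).
\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{GMRT} L.~Gennaioli, L.~Marinucci, F.~Rindler and H.~Turnbull. Normal and integral filling norms. arXiv:2612.18885.
\bibitem{GP} A.~Goel and I.~Post. One tree suffices: a simultaneous $O(1)$-approximation for single-sink buy-at-bulk. arXiv:1004.2291.
\bibitem{KRY} S.~Khuller, B.~Raghavachari and N.~Young. Balancing minimum spanning trees and shortest-path trees. \emph{Algorithmica} 14 (1995).
\bibitem{Morgan} F.~Morgan. Size-minimizing rectifiable currents. \emph{Invent. Math.} 96 (1989).
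\bibitem{White} B.~White. The deformation theorem for flat chains. \emph{Acta Math.} 183 (1999).
\bibitem{Young} R.~Young. Quantitative nonorientability of embedded cycles. \emph{Duke Math. J.} 167 (2018).
\end{thebibliography}
\end{document}
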